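\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}

\begin{document}
\title[A short existence proof for an energy-transport model]{A short existence
proof for a simplified energy-transport model for semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of J\"ungel, Pinnau, and R\"ohrig on global
bounded weak solutions to a simplified energy-transport model with mixed boundary
conditions. The density is truncated between the same two time-dependent levels in
all coefficients, so that its upper and lower bounds follow from one identity.
The truncated system is solved by Schauder's theorem, using neither elliptic
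regularity nor strong convergence of the temperature. The thermal conductivity
need not be differentiable, and the density is shown to be strictly positive for
every admissible conductivity. Two small corrections to the original statement
are made, and examples show that both are necessary.
\end{abstract}

\maketitle


\section{Introduction}

Energy-transport models \cite{BDG96,Str62} describe the electrons in a
semiconductor by their density and their temperature. J\"ungel, Pinnau, and
R\"ohrig \cite{JPR13} derived a model of this kind in which the temperature
equation is elliptic, and they proved that it has bounded weak solutions for large
data and all times. The aim of this note is a simpler proof of their existence
theorem.

The unknowns are the electron density $n$, the temperature $\theta$, and the
electric potential $V$. They solve
\begin{align}
  \pa_t n &= \diver\big(\theta\na n+n\na(\theta+V)\big), \label{1.n} \\
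  \diver(\kappa(n)\na\theta) &= \frac{n}{\tau}(\theta-\theta_L(x)), \label{1.t} \\
  -\lambda^2\Delta V &= n-C(x)
  \quad\mbox{in }\Omega_T=\Omega\times(0,T), \label{1.v}
\end{align}
with a given thermal conductivity $\kappa$, lattice temperature $\theta_L$, doping
profile $C$, and constants $T$, $\tau$, $\lambda>0$. The set $\Omega\subset\R^d$
($d\ge1$) is a bounded Lipschitz domain with outer normal $\nu$. Its boundary is
the disjoint union of a closed set $\Gamma_N$ and a set $\Gamma_D$ of positive
surface measure, and we prescribe
\begin{equation}\label{1.bc}
\begin{aligned}
  & (n,\theta,V)=(n_D,\theta_D,V_D)\ \mbox{ on }\Gamma_D, \qquad
  \pa_\nu n=\pa_\nu\theta=\pa_\nu V=0\ \mbox{ on }\Gamma_N, \\
  & n(0)=n_I\ \mbox{ in }\Omega.
\end{aligned}
\end{equation}

Let us recall what is known. For constant temperature, \eqref{1.n} and \eqref{1.v}
form the drift-diffusion system, whose theory is classical \cite{GaGr86}. The full
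energy-transport equations have been solved near equilibrium
\cite{CHL04,FaIt01,Gri99}, for uniformly positive definite diffusion matrices
\cite{DGJ97}, and without electric field \cite{ZaJu15}. For the simplified model,
smooth solutions near a steady state were studied in \cite{LLW16}. We know of no
large-data existence proof for \eqref{1.n}-\eqref{1.bc} other than that of
\cite{JPR13}.

That proof applies the Leray-Schauder theorem to a system with three different
truncations, and it has two main parts. The first is the continuity of the
fixed-point operator. To pass to the limit in $\theta\na n$, the temperatures are
shown to converge strongly in $L^2(0,T;H^1(\Omega))$, with the help of Gr\"oger's
$W^{1,p}$ regularity theorem \cite{Gro89}. The second consists of three separate
estimates for $n$: nonnegativity; an upper bound, which uses a change of unknown,
a further cut-off, and a test function containing $1/\kappa(n)$; and a positive
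lower bound, which rests on a cancellation special to $\kappa(n)=n$.

We replace each part by one observation. First, $\theta\na n=\na(n\theta)-n\na\theta$,
and the right-hand side passes to the limit if $n$ converges strongly and
$\theta$, $\na\theta$ converge only weakly. Thus no compactness or regularity of
the temperature is needed. Second, suppose that $n$ is truncated between
\emph{the same} two levels $0<k(t)\le K(t)$ wherever it occurs as a coefficient or
source. On the set where $n$ lies beyond a level $\ell\in\{k,K\}$, the coefficients
$\ell$ and $\kappa(\ell)$ do not depend on $x$. There, formally, the two elliptic
equations turn the drift into a term of order zero:
\begin{equation}\label{1.R}
  \diver\big(\ell\na(\theta+V)\big)=\ell R(\ell), \qquad
  R(\ell):=\frac{\ell}{\kappa(\ell)}\,\frac{\theta-\theta_L}{\tau}
  +\frac{C-\ell}{\lambda^2}.
\end{equation}
So $n$ should stay between the levels if $R(K)\le K'/K$ and $R(k)\ge k'/k$.
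This treats both bounds at once, and $\kappa$ is never differentiated.

Several ingredients are taken from earlier work. The exponential levels, the
decoupling into three linear problems, and the idea of controlling $n\na\theta$
through \eqref{1.t} come from \cite{JPR13}, where the constancy of the truncated
density on $\{n>K\}$ is already used for the upper bound. Our first observation is
the simplest case of the div-curl lemma of Murat and Tartar \cite{Mur78}, and we
treat the time derivative by the convexity argument of Alt and Luckhaus
\cite{AlLu83}.

We now state the hypotheses. Let $\kappa:(0,\infty)\to(0,\infty)$ be continuous,
and let
\begin{equation}\label{1.kappa}
  \kappa(z)\ge\kappa_1z\ \mbox{ for }z\ge n^*, \qquad
  \kappa(z)\ge\kappa_2z\ \mbox{ for }0<z\le n_*
\end{equation}
with some $\kappa_1$, $\kappa_2$, $n_*$, $n^*>0$. We write
$X=\{u\in H^1(\Omega):u=0\mbox{ on }\Gamma_D\}$, regard $L^2(\Omega)$ as a subspace
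of $X'$, and set
$$
  \cH=L^2(0,T;H^1(\Omega)), \quad \cX=L^2(0,T;X), \quad
  \cW=\{u\in\cH:\pa_tu\in\cX'\},
$$
where $\cX'=L^2(0,T;X')$. Then $\cW$ embeds continuously into $C([0,T];X')$.
For the data, we require that
\begin{equation}\label{1.data}
\begin{aligned}
  & n_D,\,\theta_D,\,V_D\in\cH, \quad n_I,\,\theta_L,\,C\in L^\infty(\Omega), \quad
  \inf_\Omega n_I>0, \quad \inf_\Omega\theta_L>0, \quad C\ge0, \\
  & n_D\mbox{ and }\theta_D\mbox{ lie between two positive constants on }
  \Sigma=\Gamma_D\times(0,T).
\end{aligned}
\end{equation}
A \emph{weak solution} is a triple $(n,\theta,V)\in(n_D,\theta_D,V_D)+\cX^3$ such
that $n\in\cW$, $n(0)=n_I$, the functions $n$, $\kappa(n)$, $\theta$ are bounded,
and \eqref{1.n}-\eqref{1.v} hold in variational form for all test functions in
$\cX$. Only the values of $n_D$ on $\Sigma$ enter this definition. If a weak
solution exists, these values have an extension $n_D$ with
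\begin{equation}\label{1.ext}
  n_D\in\cW, \quad n_D(0)\in L^2(\Omega),
\end{equation}
namely $n$ itself. Hence assuming \eqref{1.ext} excludes no solvable problem.
The condition is automatic when $n_D$ does not depend on time.

\begin{theorem}[Existence of bounded positive solutions]\label{thm.ex}
Let \eqref{1.kappa}-\eqref{1.ext} hold. Then \eqref{1.n}-\eqref{1.bc} has a weak
solution $(n,\theta,V)\in\cW\times\cH\times\cH$ such that
$$
  0<k_0e^{-\alpha t}\le n\le K_0e^{\beta t}, \qquad 0<m\le\theta\le M
  \qquad\mbox{a.e. in }\Omega_T.
$$
\end{theorem}

The constants are
\begin{equation}\label{1.const}
\begin{aligned}
  k_0 &= \min\Big\{n_*,\,\inf_\Omega n_I,\,\inf_\Sigma n_D\Big\}, &
  K_0 &= \max\Big\{n^*,\,\sup_\Omega n_I,\,\sup_\Sigma n_D,\,\sup_\Omega C\Big\}, \\
  m &= \min\Big\{\inf_\Omega\theta_L,\,\inf_\Sigma\theta_D\Big\}, &
  M &= \max\Big\{\sup_\Omega\theta_L,\,\sup_\Sigma\theta_D\Big\}, \\
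  \alpha &= \frac{\sup_\Omega\theta_L}{\tau\kappa_2}+\frac{k_0}{\lambda^2}, &
  \beta &= \frac{M}{\tau\kappa_1}.
\end{aligned}
\end{equation}

Let us compare this with \cite[Theorem 1]{JPR13}; we refer throughout to the arXiv
version. There, $\kappa\in C^1([0,\infty))$ is positive on $(0,\infty)$ and
satisfies the first inequality in \eqref{1.kappa}, and either
$\kappa\ge\kappa_0>0$ or $\kappa(z)=z$ on $[0,n_*]$. These two cases give
\eqref{1.kappa} with $\kappa_2=\kappa_0/n_*$ and $\kappa_2=1$, respectively.
The constants $k_0$, $K_0$, $m$, $M$, $\beta$ are the same as ours. The additional
hypothesis $\theta_D\in L^q(0,T;W^{1,q}(\Omega))$, $q>2$, of \cite{JPR13} is no
longer needed, and the positive lower bound, obtained there in the second case
only, now holds in general.

The statement in \cite{JPR13} needs two corrections, which are included above.
It omits the necessary condition \eqref{1.ext}. Moreover, for $\kappa(z)=z$ on
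$[0,n_*]$ it gives the decay rate
$\alpha_0=\tau^{-1}\sup_\Omega\theta_L+\lambda^{-2}$. If $k_0\le1$, which can
always be arranged by decreasing $n_*$, then $\alpha\le\alpha_0$ and
Theorem \ref{thm.ex} yields that bound. For each $k_0>1$, there are data for which
the bound with $\alpha_0$ is false.

Section \ref{sec.ex} contains the complete proof of Theorem \ref{thm.ex}.
Section \ref{sec.exam}, which is independent of it, justifies the two corrections
by examples.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

By the Poincar\'e inequality, $\|\na\phi\|_{L^2(\Omega_T)}$ is an equivalent norm
on $\cX$. We denote the pairing of $\cX'$ and $\cX$ by $\langle\cdot,\cdot\rangle$
and omit $dxdt$ in integrals over $\Omega_T$. We write $s^+=\max\{s,0\}$ and
$s^-=\min\{s,0\}$. Besides the Lax-Milgram lemma, we use three textbook results.
\begin{itemize}
\item \emph{Lions' theorem} \cite[Chapter 3]{LiMa72}. Let $a\in L^\infty(\Omega_T)$
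with $m\le a\le M$, $f\in\cX'$, and $u_0\in L^2(\Omega)$. Then exactly one
$u\in\cX\cap\cW$ satisfies $\pa_tu-\diver(a\na u)=f$ in $\cX'$ and $u(0)=u_0$.
Moreover, $\|u\|_{\cW}\le c(\|f\|_{\cX'}+\|u_0\|_{L^2(\Omega)})$, where $c$ depends
on $a$ only through $m$ and $M$.
\item \emph{The Aubin-Lions lemma} \cite[Corollary 4]{Sim87}. The embedding
$\cW\hookrightarrow L^2(\Omega_T)$ is compact.
\item \emph{Schauder's theorem} \cite[Corollary 11.2]{GiTr83}. A continuous map of
a Banach space into a compact subset of itself has a fixed point.
\end{itemize}

Set $k(t)=k_0e^{-\alpha t}$, $K(t)=K_0e^{\beta t}$, and
$$
  [w]=\max\big\{k,\min\{K,w\}\big\} \quad\mbox{for }w\in L^2(\Omega_T).
$$
Given $w$, we look for $(n,\theta,V)\in(n_D,\theta_D,V_D)+\cX^3$ with $n\in\cW$ and
$n(0)=n_I$ such that, for all $\phi\in\cX$,
\begin{align}
  \int_{\Omega_T}\na V\cdot\na\phi
  &= \frac{1}{\lambda^2}\int_{\Omega_T}([w]-C)\phi, \label{2.v} \\
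  \int_{\Omega_T}\kappa([w])\na\theta\cdot\na\phi
  &= \frac1\tau\int_{\Omega_T}[w](\theta_L-\theta)\phi, \label{2.t} \\
  \langle\pa_tn,\phi\rangle+\int_{\Omega_T}\theta\na n\cdot\na\phi
  &= -\int_{\Omega_T}[w]\na(\theta+V)\cdot\na\phi. \label{2.n}
\end{align}
For $[w]=n$, this is the variational form of \eqref{1.n}-\eqref{1.bc}.

\medskip
{\em Step 1: Solution of the linear problem.}
The function $[w]$ takes values in the compact interval
$[k(T),K(T)]\subset(0,\infty)$. Hence $[w]$ and $\kappa([w])$ lie between two
positive constants which are independent of $w$. The Lax-Milgram lemma in $\cX$,
applied to $V-V_D$ and $\theta-\theta_D$, gives unique solutions $V$ and $\theta$
to \eqref{2.v} and \eqref{2.t}, bounded in $\cH$ uniformly in $w$.

For $\phi=(\theta-M)^+$ or $\phi=(\theta-m)^-$, we have $\phi\in\cX$ and
$(\theta_L-\theta)\phi\le0$. So \eqref{2.t} gives
$\int_{\Omega_T}\kappa([w])|\na\phi|^2\le0$, and therefore $m\le\theta\le M$.
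By \eqref{1.ext}, Lions' theorem now applies to $n-n_D$. It gives a unique
solution $n=:S(w)$ to \eqref{2.n}, bounded in $\cW$ uniformly in $w$.
By the Aubin-Lions lemma, $S$ maps $L^2(\Omega_T)$ into a compact subset of itself.

\medskip
{\em Step 2: Existence of a fixed point.}
Let $w_j\to w$ in $L^2(\Omega_T)$, and let $(n_j,\theta_j,V_j)$ be the
corresponding solutions. By Step 1, every subsequence has a further subsequence
along which $w_j\to w$ a.e.\ and
$$
  (n_j,\theta_j,V_j)\rightharpoonup(n,\theta,V)\ \mbox{ in }\cW\times\cH\times\cH,
  \qquad n_j\to n\ \mbox{ in }L^2(\Omega_T).
$$
The initial and boundary values and the bounds $m\le\theta\le M$ are preserved
under weak limits. By dominated convergence, the products of $[w_j]$ and
$\kappa([w_j])$ with $\phi$ or $\na\phi$ converge strongly in $L^2(\Omega_T)$.
This gives the limit of every term in \eqref{2.v}-\eqref{2.n} except the one
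containing $\theta_j\na n_j$. For $\psi\in C_0^\infty(\Omega_T;\R^d)$, however,
$$
  \int_{\Omega_T}\theta_j\na n_j\cdot\psi
  =-\int_{\Omega_T}n_j\diver(\theta_j\psi)
  \ \to\ -\int_{\Omega_T}n\diver(\theta\psi)
  =\int_{\Omega_T}\theta\na n\cdot\psi,
$$
because $n_j$ converges strongly and $\diver(\theta_j\psi)$ weakly in
$L^2(\Omega_T)$. Being bounded in $L^2(\Omega_T)$, the sequence $\theta_j\na n_j$
thus converges weakly to $\theta\na n$ in that space. So $(n,\theta,V)$ solves
\eqref{2.v}-\eqref{2.n}, and $n=S(w)$ by uniqueness. Hence $S$ is continuous, and
Schauder's theorem provides a fixed point $n=S(n)$.

\medskip
{\em Step 3: Removal of the truncation.}
It remains to show that $[n]=n$ for this fixed point. Let
$$
  (\ell,\phi)=\big(K,(n-K)^+\big) \quad\mbox{or}\quad
  (\ell,\phi)=\big(k,(n-k)^-\big).
$$
Since $k\le n_D\le K$ on $\Sigma$, we have $\phi\in\cX$. Almost everywhere on
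$\{\phi\ne0\}$ it holds that $[n]=\ell$ and $\na\phi=\na n$, while $\na\phi=0$
a.e.\ on $\{\phi=0\}$. As $\ell$ depends on $t$ only, we may test \eqref{2.v} with
$\ell\phi$ and \eqref{2.t} with $\ell\phi/\kappa(\ell)$. The sum of the two
resulting equations is
$$
  \int_{\Omega_T}[n]\na(\theta+V)\cdot\na\phi=-\int_{\Omega_T}\ell R(\ell)\phi,
$$
with $R$ as defined in \eqref{1.R}. Inserting this into \eqref{2.n}, we find that
$u=n-\ell$ satisfies
\begin{equation}\label{2.key}
  \langle\pa_tu,\phi\rangle+\int_{\Omega_T}\theta|\na\phi|^2
  =\int_{\Omega_T}\Big(R(\ell)-\frac{\ell'}{\ell}\Big)\ell\phi.
\end{equation}
The right-hand side is nonpositive in both cases. Indeed, $\phi\ge0$ for $\ell=K$
and $\phi\le0$ for $\ell=k$, while \eqref{1.kappa}, $0<\theta\le M$, and
$0\le C\le K$ give
$$
  R(K)\le\frac{M}{\tau\kappa_1}=\frac{K'}{K}, \qquad
  R(k)\ge-\frac{\sup_\Omega\theta_L}{\tau\kappa_2}-\frac{k_0}{\lambda^2}
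  =\frac{k'}{k}.
$$

The first term in \eqref{2.key} is nonnegative. To check this, extend $u$ by
$u(0)=n_I-\ell(0)$ and $\phi$ by zero to $t<0$. The relation $\phi=u^\pm$ persists,
since $k_0\le n_I\le K_0$. The function $s\mapsto\frac12(s^\pm)^2$ is convex with
derivative $s^\pm$, so that for $0<h<T$,
$$
  \int_{\Omega_T}\frac{u(t)-u(t-h)}{h}\,\phi(t)
  \ge\int_{\Omega_T}\frac{\phi(t)^2-\phi(t-h)^2}{2h}
  =\frac1{2h}\int_{T-h}^T\int_\Omega\phi^2\,dxdt\ge0.
$$
The difference quotient on the left is the mean of $\pa_tu$ over $(t-h,t)$.
It converges to $\pa_tu$ in $\cX'$ as $h\to0$, whence
$\langle\pa_tu,\phi\rangle\ge0$.

Now \eqref{2.key} forces $\na\phi=0$, and thus $\phi=0$. This means that
$k\le n\le K$, and the theorem is proved. \qed


\section{Two examples}\label{sec.exam}

We show that \cite[Theorem 1]{JPR13} does not hold without the two corrections
named in the introduction. In both examples, $\Omega=(0,1)$ and $\Gamma_D=\{0,1\}$,
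and $\rho\in C_0^\infty(0,1)$ is a nonnegative function with integral one.

\medskip
{\em Example 1: Condition \eqref{1.ext} does not follow from the other hypotheses.}
Let $T=\pi$ and $n\in\cW$, and let $g(t)$ be the value of $n(t)$ at $x=0$.
For $0<\eps\le1$, the averages $g_\eps(t)=\eps^{-1}\int_0^\eps n(x,t)\rho(x/\eps)dx$
satisfy
$$
  |g(t)-g_\eps(t)|\le\eps^{1/2}\|\pa_xn(t)\|_{L^2(\Omega)}, \qquad
  |g_\eps'(t)|\le c\eps^{-3/2}\|\pa_tn(t)\|_{X'}.
$$
For an integer $N\ge1$, we write $g=(g-g_\eps)+g_\eps$, integrate by parts in the
second term, and choose $\eps=N^{-1/2}$. This gives
$$
  \Big|\int_0^\pi g(t)\cos(Nt)dt\Big|
  \le c\big(\eps^{1/2}+N^{-1}\eps^{-3/2}\big)=2cN^{-1/4},
$$
with $c$ independent of $N$. The function
$n_D(x,t)=2+\sum_{j\ge1}j^{-2}\cos(2^jt)$ belongs to $\cH$, is bounded, and has a
positive infimum, as required in \cite{JPR13}. But for this function and $N=2^j$,
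the above integral equals $\pi/(2j^2)$, which is not $O(2^{-j/4})$. Hence no
$n\in\cW$ has these boundary values.

\medskip
{\em Example 2: The factor $k_0$ in $\alpha$ cannot be omitted.}
Let $k_0>1$ and
$$
  \kappa(z)=z, \quad \lambda=\theta_L=\theta_D=1, \quad C=V_D=0, \quad
  n_I=n_D=n_*=n^*=k_0.
$$
Choose $\tau$ so large that $\alpha_0=1/\tau+1<k_0$. Suppose that a weak solution
obeys the bounds stated in \cite{JPR13}, which here read $\theta=1$ and
$k_0e^{-\alpha_0t}\le n\le k_0e^{\beta t}$. Then $n=k_0+O(t)$ uniformly in $x$, and
$\pa_xV(t)$ is bounded in $L^2(\Omega)$. Testing \eqref{1.n} and \eqref{1.v} with
$\rho$, we obtain
$$
  \frac{d}{dt}\int_0^1n\rho\,dx
  =\int_0^1(n-k_0)(\rho''-\rho'\pa_xV)dx-k_0\int_0^1n\rho\,dx=-k_0^2+O(t).
$$
Therefore $\int_0^1n\rho\,dx=k_0(1-k_0t)+O(t^2)<k_0e^{-\alpha_0t}$ for small $t>0$,
contradicting the lower bound. The discrepancy arises in Step 4 of
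\cite[Section 3]{JPR13}, where a factor $k$ is lost when the Poisson equation is
inserted.


\end{document}
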